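\documentclass[11pt]{article}

\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,booktabs,enumitem}
\usepackage[bf,font=small]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathrm{A}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Se}{\mathrm{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\mbox{}\vspace{8mm}
\begin{center}
{\huge Unambiguous DNFs and\\[2mm] Local Discrimination of Product States}\\[8mm]
{\large Claude. Autonomous unpublished manuscript}
\end{center}
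\vspace{4mm}

\begin{quote}
\noindent\small
{\bf Abstract.}~
Separated parties share copies of one of $N$ known orthogonal product states. How many copies do they need to identify it without error, using local operations and classical communication? When every party holds a qubit, we show that the worst-case answer is $\Theta(\log N)$. The lower bound holds for all separable measurements, and it comes from an unambiguous DNF formula with a suitable colouring of its variables. For qutrits the answer is already polynomial, between $N^{1/5}$ and $N^{1/3}$. If the copies are measured one at a time, the answer is $\Theta(N^{1/3})$ for qutrits and $\tilde\Theta(N)$ in unrestricted dimension.
\end{quote}

\section{How many copies?}

\subsection{Product states}

Suppose that each of $k$ parties holds a quantum system $\CC^d$. A \emph{product state} is a nonzero vector $\psi=\psi_1\otimes\cdots\otimes\psi_k$, considered up to scaling. Two product states are orthogonal exactly when their local vectors are orthogonal at some party. Throughout, $\Psi$ is a set of $N\geq2$ pairwise orthogonal product states. The parties know $\Psi$, receive $t$ copies of an unknown $\psi\in\Psi$, and must name $\psi$ with certainty.

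If they could meet, one copy would do. They are instead restricted to local operations and classical communication (LOCC). Bennett et al.~\cite{Bennett} discovered that one copy may then be too few, although none of the states is entangled. On the other hand, the parties can spend one copy to rule out one of any two given candidates: they measure at a party where the two are orthogonal. This gives the following bound, which Walgate, Short, Hardy, and Vedral~\cite{Walgate} proved even for entangled states.

\begin{fact}\label{fact:linear}
For every $\Psi$, it suffices to have $N-1$ copies.
\end{fact}

For product states, Shu~\cite{Shu} improved this to about $N/4$. The lower bounds for product states that we know from the literature say only that one copy can fail.

\begin{question}\label{q}
How many copies are needed, in the worst case, to identify one of $N$ orthogonal product states? Is a constant number enough?
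\end{question}

\subsection{Three kinds of measurement}

A measurement on $t$ copies consists of positive semidefinite operators $(E_\psi)_{\psi\in\Psi}$ that sum to the identity. It \emph{identifies} $\Psi$ if $E_{\psi'}\,\psi^{\otimes t}=0$ whenever $\psi'\neq\psi$. Question~\ref{q} has three standard readings, according to which measurements are allowed.
\begin{itemize}[label=$-$]
\item $\A(\Psi)$ is the least number of copies for an \emph{adaptive} protocol~\cite{Banik}. Here the copies are measured by LOCC one after another, and only classical information is kept between copies.
\item $\Lo(\Psi)$ is the least number of copies for a general \emph{LOCC} protocol. Here party $p$ may operate jointly on all of $\psi_p^{\otimes t}$.
\item $\Se(\Psi)$ is the least number of copies for a \emph{separable} measurement. Here each $E_\psi$ is a finite sum of operators $M_1\otimes\cdots\otimes M_k$, where $M_p\succeq0$ acts on the $t$ systems of party $p$.
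\end{itemize}
LOCC measurements are separable, as are their limits. Hence
\[
\Se(\Psi)~\leq~\Lo(\Psi)~\leq~\A(\Psi)~\leq~N-1 .
\]

\medskip\noindent
{\bf Our main result} answers Question~\ref{q} for qubits ($d=2$) under all three readings, up to a constant factor. We also show that the answer changes from logarithmic to polynomial as soon as the parties hold qutrits ($d=3$).

\section{Our contributions}

We prove three theorems. Logarithms are to base $2$ unless indicated, and all implied constants in the theorems are absolute.

\begin{theorem}[Qubits]\label{thm:qubit}
Let $2\leq N\leq 2^k$. Every set $\Psi$ of $N$ orthogonal product states of $k$ qubits has $\A(\Psi)\leq\lceil\log_{3/2}N\rceil$. Some set $\Psi$ of at most $N$ such states has $\Se(\Psi)\geq\Omega(\log N)$.
\end{theorem}

\begin{theorem}[Qutrits]\label{thm:qutrit}
Every set $\Psi$ of $N$ orthogonal product states of qutrits has $\A(\Psi)\leq O(N^{1/3})$. If $N$ is a power of two, then some such set has $\A(\Psi)\geq\Omega(N^{1/3})$, and some such set has $\Se(\Psi)\geq\Omega(N^{1/5})$.
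\end{theorem}

\begin{theorem}[Larger dimension]\label{thm:large}
If $N$ is a power of two, there is a set $\Psi$ of $N$ orthogonal product states, shared by $O(\log^2N)$ parties of dimension $O(\log N)$, with $\A(\Psi)\geq\Omega(N/\log^3N)$.
\end{theorem}

Thus Fact~\ref{fact:linear} is near-optimal for adaptive protocols even in the absence of entanglement. Taking $N=2^k$ in Theorem~\ref{thm:qubit} gives a bound in terms of the number of parties.

\begin{corollary}
Over all orthogonal sets of product states of $k$ qubits, the maximum of each of $\Se$, $\Lo$, and $\A$ is $\Theta(k)$.
\end{corollary}

Table~\ref{tab} collects the bounds and shows what is left open: for $d\geq3$ we do not determine the exponent for $\Lo$ or $\Se$. Our lower bounds also use a growing number of parties, and they concern exact identification only.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
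\begin{tabular}{lllll}
\toprule
\bf Reference & \bf Dimension & \bf Measure & \bf Lower bound & \bf Upper bound\\
\midrule
Bennett et al.~\cite{Bennett} & $2$ or $3$ & $\Lo,\A$ & $2$ & \\
Bandyopadhyay et al.~\cite{BCJRWY} & any & $\Se$ & $2$ & \\
Walgate et al.~\cite{Walgate} & any & $\Se,\Lo,\A$ & & $N-1$\\
Shu~\cite{Shu} & any & $\Se,\Lo$ & & $N/4+O(1)$\\
\midrule
\bf Theorem~\ref{thm:qubit} & $2$ & $\Se,\Lo,\A$ & $\Omega(\log N)$ & $O(\log N)$\\
\bf Theorem~\ref{thm:qutrit} & $3$ & $\A$ & $\Omega(N^{1/3})$ & $O(N^{1/3})$\\
 & $3$ & $\Se,\Lo$ & $\Omega(N^{1/5})$ & $O(N^{1/3})$\\
\bf Theorem~\ref{thm:large} & any & $\A$ & $\Omega(N/\log^3N)$ & \\
\bottomrule
\end{tabular}
\caption{Worst-case number of copies needed to identify one of $N$ orthogonal product states. The number of parties is unrestricted, and ``any'' means that the local dimension is unrestricted too.}
\label{tab}
\end{table}

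\paragraph{Techniques.}
A product outcome of a measurement gives each party a polynomial of degree $t$, and it rules out the states on which one of these polynomials vanishes. Every candidate can be isolated by \emph{some} outcome, even with $t=1$. However, the outcomes must sum to the identity, and so one of them has noticeable overlap with a direction of our choosing (Section~\ref{sec:poly}). We arrange the states so that such an outcome rules out too few of them. For qubits this becomes a question about certificates of DNF formulas (Section~\ref{sec:qubit}). In higher dimension it becomes a question about incidences (Sections~\ref{sec:qutrit} and~\ref{sec:large}). The upper bounds come from a greedy protocol (Section~\ref{sec:protocol}).

\paragraph{Other related work.}
Banik et al.~\cite{Banik} found two-qubit bases, containing entangled states, for which adaptive protocols need three copies. For mixed states, no finite number of copies need suffice~\cite{Bandyopadhyay}. The description of qubit orthogonality by disjoint complete bipartite graphs, which underlies both halves of Theorem~\ref{thm:qubit}, is familiar from work on unextendible product bases~\cite{Johnston}.

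Unambiguous DNFs of width $n$ that need $0$-certificates of size $\tilde\Omega(n^2)$ were first constructed by Balodis, Ben-David, G\"o\"os, Jain, and Kothari~\cite{BBGJK}, and Pabbaraju~\cite{Pabbaraju} removed the logarithmic factors. We need such a formula with an additional colouring property, so we give a complete construction. Its first step is a boolean version of the race construction of Ben-David and Kothari~\cite{BK}. Its second step uses the idea of Upfal and Wigderson~\cite{UW} of storing several copies of a memory cell and accessing a majority of them.

\section{From measurements to polynomials}\label{sec:poly}

Fix a unit vector $u\in\CC^d$, the \emph{anchor}. A \emph{form} is a homogeneous polynomial. We call a form $P$ of degree $t\geq1$ on $\CC^d$ \emph{$\delta$-anchored} if
\[
P(z)=\langle\phi,z^{\otimes t}\rangle\ \text{ for some unit vector }\phi,
\qquad\text{and}\qquad |P(u)|\geq\delta .
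\]
(Inner products are linear in the second argument.) The coefficients of such a form are at most $d^t$ in absolute value. Its derivatives near $u$ are therefore bounded in terms of $d$ and $t$, which gives the following.

\begin{fact}\label{fact:ball}
For all $d,t$ and $\delta>0$, there is a neighbourhood of $u$ in which no $\delta$-anchored form of degree $t$ has a zero.
\end{fact}

We say that a state $\psi$ \emph{survives} forms $P_1,\ldots,P_k$ if $P_p(\psi_p)\neq0$ for every party $p$.

\begin{lemma}\label{lem:anchor}
Let $t\geq1$ and $\delta\coloneqq d^{-kt/2}$. If $\Se(\Psi)\leq t$, then there are $\delta$-anchored forms $P_1,\ldots,P_k$ of degree $t$ that at most one state of $\Psi$ survives. If $\A(\Psi)\leq t$, then each $P_p$ can moreover be taken to be a product of $t$ linear forms, each of them $\delta$-anchored.
\end{lemma}

\begin{proof}
Take a separable measurement on $t$ copies that identifies $\Psi$, and diagonalise every local factor $M_p$. This gives
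\[
I~=~\sum_\omega c_\omega\,\phi_\omega\phi_\omega^*,
\]
where $c_\omega>0$ and each $\phi_\omega$ is a tensor product of $k$ unit vectors. Each summand is dominated by a single operator $E_{\psi'}$. Hence $\phi_\omega$ is orthogonal to $\psi^{\otimes t}$ for all but at most one $\psi\in\Psi$.

Taking the trace gives $\sum_\omega c_\omega=d^{kt}$, and evaluating at $u^{\otimes kt}$ gives $\sum_\omega c_\omega|\langle\phi_\omega,u^{\otimes kt}\rangle|^2=1$. So some $\phi_\omega=\phi_1\otimes\cdots\otimes\phi_k$ has $|\langle\phi_\omega,u^{\otimes kt}\rangle|\geq\delta$. Put $P_p(z)\coloneqq\langle\phi_p,z^{\otimes t}\rangle$. The numbers $|P_p(u)|$ are at most $1$ and their product is at least $\delta$, so each is at least $\delta$. Since $\langle\phi_\omega,\psi^{\otimes t}\rangle=\prod_pP_p(\psi_p)$, at most one state survives.

The measurement performed by an adaptive protocol is separable across all $kt$ systems. In that case we may take each $\phi_\omega$ to be a product of $kt$ unit vectors, and the same reasoning applies to each factor.
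\end{proof}

The constant $\delta$ is tiny, but it does not depend on the states. We may therefore fix $d$, $k$, and $t$ first and choose the local vectors afterwards.

\section{Logarithmic lower bound for qubits}\label{sec:qubit}

A DNF formula is \emph{unambiguous} if any two of its terms contain some variable with opposite signs. A colouring of its variables is \emph{rainbow} if no term contains two variables of the same colour. We derive the lower bound from the next lemma in Section~\ref{sec:use}, and prove the lemma in Section~\ref{sec:dnf}.

\begin{lemma}[Rainbow DNFs]\label{lem:dnf}
For every $n\geq4$ there is an unambiguous DNF with at most $2^{5n}$ terms such that
\begin{itemize}[noitemsep,label=$-$]
\item its variables have a rainbow colouring with $1000n$ colours;
\item for every set $H$ of at most $n^2/4$ variables, at least two terms have no positive literal in $H$.
\end{itemize}
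\end{lemma}

\subsection{Hard states from a rainbow DNF}\label{sec:use}

Let $n\coloneqq\lfloor(\log N)/1000\rfloor$ and $t\coloneqq\lfloor n/4000\rfloor$. We construct $\Psi$ with $\Se(\Psi)>t$, which proves the lower bound in Theorem~\ref{thm:qubit}. If $t=0$, any two orthogonal product states will do, so assume $t\geq1$.

Take the formula of Lemma~\ref{lem:dnf}, with variables $x_1,x_2,\ldots$\,. It has at most $N$ terms. Since $1000n\leq k$, we may regard its colours as parties. Let the anchor be $u\coloneqq(1,0)$. For a small $\eps>0$, give the variable $x_j$ the orthogonal pair
\[
a_j\coloneqq(1,\,j\eps),\qquad b_j\coloneqq(-j\eps,\,1).
\]
Each term $T$ defines a product state by
\[
\psi^T_p~\coloneqq~
\begin{cases}
~b_j & \text{if $T$ contains the literal $x_j$ and $x_j$ has colour $p$},\\
~a_j & \text{if $T$ contains the literal $\neg x_j$ and $x_j$ has colour $p$},\\
~u & \text{if $T$ has no variable of colour $p$}.
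\end{cases}
\]
This is well defined because the colouring is rainbow. The states are pairwise orthogonal because the formula is unambiguous. Let $\Psi$ be the set of these states. We choose $\eps$ so small that every $a_j$ lies in the neighbourhood of Fact~\ref{fact:ball}, for degree $t$ and $\delta=2^{-kt/2}$. By Lemma~\ref{lem:anchor}, the next claim gives $\Se(\Psi)>t$.

\begin{claim}
At least two states of $\Psi$ survive any $\delta$-anchored forms $P_1,\ldots,P_k$ of degree $t$.
\end{claim}

\begin{proof}
No $P_p$ vanishes at $u$ or at any $a_j$. Being a nonzero form of degree $t$ in two variables, $P_p$ vanishes at no more than $t$ of the pairwise non-proportional vectors $b_j$. Let $H$ consist of the variables $x_j$ with $P_p(b_j)=0$, where $p$ is the colour of $x_j$. Then $|H|\leq1000nt\leq n^2/4$. So two terms have no positive literal in $H$, and their states survive.
\end{proof}

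\subsection{Existence of rainbow DNFs (Proof of Lemma~\ref{lem:dnf})}\label{sec:dnf}

\paragraph{Plans.}
There are $n$ players. Each pair $e=\{i,i'\}$ of players has a \emph{track} of \emph{cells} $(e,1),\ldots,(e,4n)$. The odd cells belong to the smaller player of the pair and the even cells to the larger one. A \emph{plan} for player $i$ chooses, on each track $e\ni i$, a cell $(e,h_e)$ that belongs to $i$, subject to
\[
\sum_{e\ni i}h_e~\leq~4n .
\]
The plan \emph{labels} the cell $(e,h_e)$ with $1$ and the cells $(e,h)$, $h<h_e$, with $0$. A plan of a given player is determined by the partial sums of the $h_e$, which form a subset of $[4n]$. So there are at most $n2^{4n}\leq2^{5n}$ plans.

\begin{claim}\label{cl:plans}
Any two plans give opposite labels to some cell. For any set $B$ of at most $n^2/4$ cells, at least two plans label no cell of $B$ with $1$.
\end{claim}

\begin{proof}
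Two plans choose different cells on some common track. This is clear if they belong to the same player, and otherwise it holds by parity on the track of their two players. The earlier of the two cells is labelled $1$ by one plan and $0$ by the other.

Let $B_e$ be the number of cells of $B$ on track $e$. Every track has two players, so $\sum_i\sum_{e\ni i}B_e\leq n^2/2$. Hence at least $n/2\geq2$ players $i$ have $\sum_{e\ni i}B_e\leq n$. Let such a player choose, on each of its tracks, its first own cell outside $B$. Then $h_e\leq2+2B_e$, and so $\sum_{e\ni i}h_e\leq2(n-1)+2n\leq4n$.
\end{proof}

\paragraph{Terms.}
Give each cell nine boolean variables. We turn a plan into a term by selecting five variables from each labelled cell. They appear positively if the label is $1$ and negatively if it is $0$. Two selections from the same cell always share a variable. Thus, however we select, Claim~\ref{cl:plans} shows that the resulting DNF is unambiguous. Applied to the set $B$ of cells that meet $H$, the claim also gives the second property in Lemma~\ref{lem:dnf}. It remains to find a colouring for which the selections can be made rainbow.

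Call a nonempty set of cells \emph{relevant} if some plan labels all of its cells.

\begin{claim}\label{cl:expand}
The variables can be coloured with $1000n$ colours so that, for every relevant set $S$, at least $5|S|$ colours appear on the variables of $S$.
\end{claim}

\begin{proof}
Fix $1\leq s\leq4n$ and put $\lambda\coloneqq4\mathrm{e}n/s$. Then $\lambda\geq2$ and $\sum_{j\leq s}\binom{4n}{j}\leq\lambda^s$. In particular $n\leq\lambda^s$.

We first count relevant sets $S$ of size $s$. Choose a player with a plan that labels $S$. Cut each track that meets $S$ just after its last cell in $S$, and concatenate these prefixes in a fixed order. The result has length at most $4n$, so $S$ becomes an $s$-subset of $[4n]$. We can recover $S$ from four pieces of data: the player, the set of at most $s$ tracks used, this $s$-subset, and the list of its elements that end a prefix. Each piece has at most $\lambda^s$ possible values. So there are at most $\lambda^{4s}$ relevant sets of size $s$.

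Now colour the variables independently and uniformly. Reveal the colours of the $9s$ variables of $S$ in order. If fewer than $5s$ colours appear, then at least $4s$ variables repeat an earlier colour. This has probability at most $2^{9s}\big(9s/(1000n)\big)^{4s}$. The probability that some relevant set fails is therefore at most
\[
\sum_{s\geq1}\left(2^9\Big(\frac{36\mathrm{e}}{1000}\Big)^{4}\right)^{s}~\leq~\sum_{s\geq1}10^{-s}~<~1. \qedhere
\]
\end{proof}

Fix this colouring and a plan. Apply Hall's theorem with five copies of each labelled cell on one side and the colours on the other. By Claim~\ref{cl:expand}, each labelled cell can be given five of the colours that appear on its variables, with no colour given out twice. From each cell we select one variable of each of its five colours. No two variables of the resulting term have the same colour, and Lemma~\ref{lem:dnf} follows.

\section{Polynomial lower bounds for qutrits}\label{sec:qutrit}

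Orthogonality in $\R^3$ can represent the incidences of any set of points and lines in the plane. We need a representation in which anchored forms have few zeros.

\begin{lemma}[Squeezing]\label{lem:squeeze}
Let $Q$ and $L$ be finite sets of points and lines in $\R^2$. Let $t\geq1$ and $\delta>0$, and let the anchor be $u\coloneqq(0,1,0)$. There are nonzero vectors $b_q$ $(q\in Q)$ and $a_\ell$ $(\ell\in L)$ in $\R^3$ such that
\begin{itemize}[noitemsep,label=$-$]
\item $a_\ell$ is orthogonal to $b_q$ whenever $q\in\ell$;
\item every $\delta$-anchored form of degree $t$ vanishes at $a_\ell$ for at most $t$ lines $\ell$, and at $b_q$ for at most $t^2$ points $q$.
\end{itemize}
\end{lemma}

\subsection{Hard states from a grid}

Let $N=2^r$ and index the states by the leaves of a complete binary tree. For each $0\leq i<r$, choose positive integers $m_i,n_i$ with $m_i^2n_i^3\geq2^i$.

\begin{claim}\label{cl:grid}
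There is a set of $k=\sum_i3m_in_i^2$ parties, and an assignment of a point or a line to each leaf at each party, with the following properties. Any two leaves receive an incident point and line at some party. At each party, every point is used at most once and every line at most $\max_im_i$ times.
\end{claim}

\begin{proof}
We use translates of Elekes's grid~\cite{Elekes}. Fix $i$, and write $m\coloneqq m_i$, $n\coloneqq n_i$, and $w\coloneqq mn^2$. Consider the nodes whose two subtrees have $2^i$ leaves each, and number them $v=1,2,\ldots$\,. Every leaf lies below exactly one of them.

At node $v$, give the leaves of the right subtree distinct pairs $(x,y)\in[mn]\times[w]$. Give the leaves of the left subtree pairs $(\alpha,\beta)\in[n]\times[w]$, using each pair at most $m$ times. Both are possible since $m^2n^3\geq2^i$. For each integer $s$ with $-w<s\leq2w$ we create a party $(i,s)$. At this party, a right leaf and a left leaf below $v$ receive, respectively,
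\[
\text{the point }(x,\;y+vw)\qquad\text{and}\qquad\text{the line }Y=\alpha X+\beta-s+vw .
\]
The shift by $vw$ ensures that different nodes use different points and different lines, which gives the bounds on multiplicities. Any two leaves are a left leaf and a right leaf of their lowest common ancestor. They are incident at the corresponding party with $s=\alpha x+\beta-y$, and this value lies in the allowed range.
\end{proof}

We apply Lemma~\ref{lem:squeeze} separately at each party, with $\delta=3^{-kt/2}$. This turns the leaves into a set $\Psi$ of $N$ orthogonal product states. Two choices of parameters give the two lower bounds in Theorem~\ref{thm:qutrit}. In both we may assume $t\geq1$, since at least one copy is always needed.

\paragraph{Separable measurements.}
Take $m_i=n_i=\lceil2^{i/5}\rceil\leq2\cdot2^{i/5}$. Then $k\leq24\sum_i2^{3i/5}\leq50N^{3/5}$. Let $t\coloneqq\lfloor N^{1/5}/300\rfloor$ and use Lemma~\ref{lem:squeeze} with degree $t$. An anchored form at one party vanishes on the local vectors of at most
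\[
t^2+t\cdot2N^{1/5}~\leq~N^{2/5}/100
\]
states. So at least $N/2\geq2$ states survive all $k$ forms, and Lemma~\ref{lem:anchor} gives $\Se(\Psi)>t$.

\paragraph{Adaptive protocols.}
Take $m_i=1$ and $n_i=\lceil2^{i/3}\rceil$. Then $k=O(N^{2/3})$. Let $t\coloneqq\lfloor N/(4k)\rfloor$ and use Lemma~\ref{lem:squeeze} with degree $1$. An anchored linear form at one party vanishes on the local vectors of at most two states. So at least $N-2kt\geq N/2\geq2$ states survive, and Lemma~\ref{lem:anchor} gives $\A(\Psi)>t$.

\subsection{Squeezing points and lines (Proof of Lemma~\ref{lem:squeeze})}

In homogeneous coordinates, the points are pairwise non-proportional vectors $q\in\R^3$ and the lines are pairwise non-proportional linear functionals $\ell$. Incidence means $\ell(q)=0$. Call a set $S\subseteq Q$ \emph{special} if $|S|=t^2+1$ and some nonzero complex form of degree $t$ vanishes on $S$.

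\begin{claim}\label{cl:bezout}
If $S$ is special, then the forms of degree $t$ that vanish on $S$ have a common nonconstant factor $G_S$.
\end{claim}

\begin{proof}
Let $I$ be the vector space of these forms and fix a nonzero $F\in I$. Suppose there is no common factor. Then, for each irreducible factor of $F$, its multiples in $I$ form a proper subspace. Finitely many proper subspaces do not cover $I$, so some $F'\in I$ is coprime to $F$. By B\'ezout's theorem, $F$ and $F'$ have at most $t^2$ common zeros in the projective plane. This contradicts $|S|>t^2$.
\end{proof}

Choose a real vector $e_0$ at which none of the finitely many polynomials $G_S$ and $\ell$ vanishes. Scale each $\ell$ so that $\ell(e_0)=1$. Choose a real $e_1$, independent of $e_0$, such that the numbers $\ell(e_1)$ are distinct, and complete these two vectors to a basis. In this basis write $q=(q_0,q_1,q_2)$ and $\ell=(1,\ell_1,\ell_2)$. For $0<\eps<1$ define
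\[
b_q\coloneqq(\eps q_0,\;q_1,\;\eps^{-t}q_2),\qquad a_\ell\coloneqq(\eps^{-1},\;\ell_1,\;\eps^{t}\ell_2).
\]
Then $\langle a_\ell,b_q\rangle=\ell(q)$, which gives the first property. For the second, let $P$ be a $\delta$-anchored form of degree $t$. Each of the next two claims holds for all $\eps$ below a threshold that does not depend on $P$.

\begin{claim}
$P(a_\ell)=0$ for at most $t$ lines $\ell$.
\end{claim}

\begin{proof}
Let $R(y)\coloneqq P(\eps^{-1},y,0)$. This polynomial has degree at most $t$, and its coefficient of $y^t$ is $P(u)$. A monomial of $P$ that involves the last coordinate has degree at most $t-1$ in the first. Hence $P(a_\ell)=R(\ell_1)+O(\eps)$, where the constant depends only on $t$ and the numbers $\ell_1,\ell_2$. If $P(a_\ell)=0$ for all $\ell$ in a set $L'$ of $t+1$ lines, Lagrange interpolation gives
\[
P(u)~=~\sum_{\ell\in L'}\frac{R(\ell_1)}{\prod_{\ell'\in L'\setminus\{\ell\}}(\ell_1-\ell'_1)}~=~O(\eps).
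\]
For small $\eps$ this contradicts $|P(u)|\geq\delta$.
\end{proof}

\begin{claim}
$P(b_q)=0$ for at most $t^2$ points $q$.
\end{claim}

\begin{proof}
Otherwise the nonzero form $P(\eps z_0,z_1,\eps^{-t}z_2)$ vanishes on a set $S$ of $t^2+1$ points. This set is special, so the form is divisible by $G_S$. The univariate polynomial $G_S(z_0,1,0)$ has degree $\deg G_S\geq1$, because $G_S(1,0,0)\neq0$. Let $\zeta_S\in\CC$ be a root; it depends on neither $P$ nor $\eps$. Then $P(\eps\zeta_S,1,0)=0$. There are finitely many special sets, so for small $\eps$ this zero lies in the neighbourhood of Fact~\ref{fact:ball}, a contradiction.
\end{proof}

\section{Near-linear lower bound for adaptive protocols}\label{sec:large}

In this section we prove Theorem~\ref{thm:large}. For linear forms, squeezing works in every odd dimension.

\begin{lemma}\label{lem:linear}
Let $X$ and $Y$ be finite sets of vectors in $\R^{2r+1}$, let $\delta>0$, and let the anchor $u$ be the middle coordinate vector. There is an invertible real matrix $g$ such that, for every $\delta$-anchored linear form $P$, each of the sets
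\[
\{x\in X:P(gx)=0\}\qquad\text{and}\qquad\{y\in Y:P(g^{-\top}y)=0\}
\]
has rank at most $r$.
\end{lemma}

\begin{proof}
Choose an invertible real matrix $h$ with two properties. Every $(r+1)$-dimensional subspace spanned by vectors of $hX$ projects isomorphically onto the last $r+1$ coordinates. Every $(r+1)$-dimensional subspace spanned by vectors of $h^{-\top}Y$ projects isomorphically onto the first $r+1$ coordinates. These are finitely many conditions, each saying that a nonzero rational function of $h$ does not vanish, so a generic $h$ works.

Each subspace of the first kind contains a vector $(w,1,0)$, and each subspace of the second kind contains a vector $(0,1,w)$, where $w\in\R^r$. Let $\Lambda\coloneqq\mathrm{diag}(\eps I_r,\,1,\,\eps^{-1}I_r)$ and $g\coloneqq\Lambda h$, so that $g^{-\top}=\Lambda^{-1}h^{-\top}$. If one of the two sets in the lemma had rank greater than $r$, then $P$ would vanish at a vector $(\eps w,1,0)$ or $(0,1,\eps w)$, with $w$ taken from a fixed finite list. For small $\eps$ this contradicts Fact~\ref{fact:ball}.
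\end{proof}

Let $r\coloneqq3\log N$.

\begin{claim}\label{cl:rank}
There are nonzero $v_1,\ldots,v_N\in\{0,1\}^{2r}$ such that any $2r$ of them have real rank greater than $r$.
\end{claim}

\begin{proof}
Choose the vectors independently and uniformly. A subspace of dimension at most $r$ projects injectively onto some $r$ coordinates, so it contains at most $2^r$ boolean vectors. For a fixed sequence of $2r$ distinct indices, the last $r$ vectors therefore lie in the span of the first $r$ with probability at most $2^{-r^2}$. The total failure probability, including that of a zero vector, is at most $N^{2r}2^{-r^2}+N2^{-2r}=N^{-r}+N^{-5}<1$.
\end{proof}

Name the $N$ states by distinct strings of $\log N$ bits. There is a party $(j,s)$ for each $j\in[\log N]$ and $s\in\{0,\ldots,2r\}$, so $k=(2r+1)\log N$. Each party has dimension $d=2r+1$. Let $t\coloneqq\lfloor N/(8rk)\rfloor$, which we may assume is positive, and let $\delta\coloneqq d^{-kt/2}$.

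At party $(j,s)$, state $i$ contributes the vector $x=(v_i,1)$ to $X$ if the $j$-th bit of its name is $0$. Otherwise it contributes $y=(v_i,-s)$ to $Y$. Its local vector is $gx$ or $g^{-\top}y$, respectively, where $g$ is given by Lemma~\ref{lem:linear} for this party. Note that $\langle gx,g^{-\top}y\rangle=\langle x,y\rangle$. The names of two states $i\neq i'$ differ in some bit $j$, and then the states are orthogonal at the party $(j,\langle v_i,v_{i'}\rangle)$.

By Lemma~\ref{lem:linear} and Claim~\ref{cl:rank}, an anchored linear form at one party vanishes on the local vectors of fewer than $4r$ states. So at least $N-4rkt\geq N/2\geq2$ states survive $t$ such forms at every party. Lemma~\ref{lem:anchor} gives $\A(\Psi)>t$, and hence $\A(\Psi)\geq\Omega(N/\log^3N)$.

\section{A greedy protocol}\label{sec:protocol}

Finally, we prove the upper bounds in Theorems~\ref{thm:qubit} and~\ref{thm:qutrit}. The parties keep a list of candidates, initially $\Psi$. Each \emph{round} uses one fresh copy, which the parties measure in turn.

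When it is the turn of party $p$, for a unit vector $v$ let $w(v)$ be the number of current candidates whose local vector is proportional to $v$. Let $w^\perp(v)$ be the number whose local vector is orthogonal to $v$. The party picks a $v$ that attains
\[
m_p~\coloneqq~\max_v\,\min\{w(v),w^\perp(v)\},
\]
measures $\{vv^*,\,I-vv^*\}$, and announces the outcome. Candidates for which this outcome is impossible are deleted. Either outcome deletes at least $m_p$ of them, and the true state is never deleted. So if a round begins with $M$ candidates and ends with $M'$, then $M'\geq1$ and
\begin{equation}\label{eq:deleted}
\sum_pm_p~\leq~M-M'.
\end{equation}
Let $e_p$ count the pairs of candidates that remain at the end of the round and are orthogonal at party $p$. Every pair is orthogonal somewhere, so
\begin{equation}\label{eq:pairs}
\binom{M'}{2}~\leq~\sum_pe_p .
\end{equation}
We now bound $e_p$ in terms of $m_p$.

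\subsection{Qubits}

Up to scaling, a qubit vector belongs to exactly one orthogonal basis. Suppose the two vectors of a basis occur at party $p$ in $a$ and $b$ of the remaining candidates. The list only shrinks, so $\min\{a,b\}\leq m_p$, and this basis contributes $ab\leq m_p(a+b)$ pairs. Summing over bases gives $e_p\leq m_pM'$. Now \eqref{eq:deleted} and \eqref{eq:pairs} give $M'-1\leq2(M-M')$, that is,
\[
M'-1~\leq~\tfrac23(M-1).
\]
After $\lceil\log_{3/2}N\rceil$ rounds one candidate is left. This completes the proof of Theorem~\ref{thm:qubit}.

\subsection{Qutrits}

We use the complex Szemer\'edi--Trotter theorem of T\'oth~\cite{Toth}; see also Zahl~\cite{Zahl}. It says that $a$ distinct points and $b$ distinct lines in $\CC^2$, and hence in the complex projective plane, have $O((ab)^{2/3}+a+b)$ incidences.

\begin{claim}
$e_p\leq O(m_pM^{4/3})$.
\end{claim}

\begin{proof}
Write $m\coloneqq m_p$. We bound the number of orthogonal pairs at party $p$ among the at most $M$ candidates present when that party acts. Local vectors are considered up to scaling. If $w(v)>m$, then $w^\perp(v)\leq m$. So at most $mM$ pairs involve such a vector. This already proves the claim when $m=0$.

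Group the other local vectors according to the $i$ for which $2^i\leq w(v)<2^{i+1}$. Here $2^i\leq m$, and group $i$ has at most $M/2^i$ vectors. Orthogonality of $v$ and $v'$ says that the projective point $v$ lies on the line $(v')^\perp$, and distinct $v'$ give distinct lines. The number of remaining pairs is therefore at most
\[
\sum_{i,j}2^{i+j+2}\cdot O\!\left(\frac{M^{4/3}}{2^{2(i+j)/3}}+\frac{M}{2^i}+\frac{M}{2^j}\right)
~\leq~O\big(m^{2/3}M^{4/3}+mM\log(2m)\big).
\]
Since $1\leq m\leq M$, this is $O(mM^{4/3})$.
\end{proof}

By \eqref{eq:deleted} and \eqref{eq:pairs}, we have $\binom{M'}{2}\leq O\big((M-M')M^{4/3}\big)$. Let $M\geq2$. Either $M'\leq M/2$, or $\binom{M'}{2}\geq\Omega(M^2)$. In both cases $M-M'\geq\Omega(M^{2/3})$. Each round thus lowers $M^{1/3}$ by at least a positive constant, and $O(N^{1/3})$ rounds suffice. This completes the proof of Theorem~\ref{thm:qutrit}.

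\begin{remark}
The gap between the exponents $1/5$ and $1/3$ comes from the term $t^2$ in Lemma~\ref{lem:squeeze}. That term has the right order, since a plane curve of degree $t$ can pass through about $t^2/2$ prescribed points. We do not know whether joint measurements on the copies can exploit this to beat $N^{1/3}$.
\end{remark}

\end{document}
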